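\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[The fourth moment at a point of the critical line]{The fourth moment of Dirichlet $L$-functions at a point of the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For prime $q$ we evaluate the fourth moment of the Dirichlet $L$-functions modulo $q$ at $\frac12+it$, with a power saving, uniformly for $|t|\le q^{1/4-\eta}$. The previous range was $|t|\le q^{1/22-\eta}$. Up to height $q^{1/2-\eta}$ we obtain the same formula after averaging $t$ on the scale $1/\log q$, and an upper bound of the conjectured order at every point.
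\end{abstract}
\maketitle

\section{Introduction}

A power saving in a moment of $L$-functions is valuable because it exposes all the lower order terms, and these come partly from off the diagonal. For the fourth moment of the Riemann zeta function, Heath-Brown \cite{HB1} obtained such a saving, and Motohashi \cite{M2} later expressed the remainder through automorphic forms. Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} have predicted the full main term for general families.

This paper concerns
\[
\M(q,t)=\frac1{\phi^*(q)}\sumstar_{\chi\bmod q}|L(\half+it,\chi)|^4,
\]
where the sum is over the $\phi^*(q)$ primitive characters. The leading term of $\M(q,0)$ was found by Heath-Brown \cite{HB2} and Soundararajan \cite{So}. For prime $q$, Young \cite{Y} proved that $\M(q,0)$ is a quartic polynomial in $\log q$ up to an error $O(q^{-5/512+\eps})$, and he allowed shifts of size $O(1/\log q)$. Blomer, Fouvry, Kowalski, Michel and Mili\'cevi\'c \cite{B1,B2} raised $5/512$ to $1/20$. Wu \cite{W1} treated general moduli with the exponent $\frac1{14}-\frac37\theta$, where $\theta=7/64$ is the exponent towards the Ramanujan--Petersson conjecture.

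Much less is known away from the central point. Let $\M_0(q,t)$ be the predicted main term, which we recall in Section \ref{sec:conj}. Wu \cite[Theorem 1.7]{W2} proved that
\begin{equation}\label{eq:Wu}
\M(q,t)=\M_0(q,t)+O\big((1+|t|)^{\frac{11}7+\eps}q^{-\frac1{14}+\frac37\theta+\eps}\big).
\end{equation}
This is an asymptotic formula for $|t|\le q^{1/64-\eta}$. Wu also states that $\theta=0$ is admissible for prime $q$, which gives the range $|t|\le q^{1/22-\eta}$. We replace $1/22$ by $1/4$.

\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa>0$ with the following property. Let $0<\eta<1/4$. For all odd primes $q$ and all real $t$ with $|t|\le q^{1/4-\eta}$,
\[
\M(q,t)=\M_0(q,t)+O_\eta(q^{-\kappa\eta}).
\]
\end{theorem}

At $t=0$ the main term is Young's polynomial. For $2\le |t|\le q$ it satisfies
\begin{equation}\label{eq:M0}
\M_0(q,t)=P\Big(\log\frac{q|t|}{2\pi}\Big)+O\Big(\frac{(\log q)^4}{|t|}\Big),
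\end{equation}
where $P$ is the quartic polynomial in \eqref{eq:P} below, with leading coefficient $1/(2\pi^2)$. A very short average in $t$ doubles the exponent of the range.

\begin{theorem}\label{thm:avg}
Let $0<\eta<1/4$. Let $\phi$ be a Schwartz function such that $\widehat\phi(y)=\int\phi(\tau)e^{i\tau y}d\tau$ is supported in $[-\eta,\eta]$ and $\widehat\phi(0)=1$. For odd primes $q$ and $q^{1/100}\le|t|\le q^{1/2-\eta}$,
\[
\int_{-\infty}^\infty\M\Big(q,t+\frac{\tau}{\log q}\Big)\phi(\tau)\,d\tau
=P\Big(\log\frac{q|t|}{2\pi}\Big)+O_{\eta,\phi,\eps}\big(q^{\eps}(q^{-\eta/4}+|t|^{-1})\big).
\]
\end{theorem}

\begin{corollary}\label{cor}
For odd primes $q$ and $|t|\le q^{1/2-\eta}$ we have $\M(q,t)\ll_\eta(\log q)^4$.
\end{corollary}

All three results are unconditional. The height $q^{1/2}$ is a natural barrier, since the bound of Corollary \ref{cor} at $t=q^{1/2+\eta}$ would beat the Weyl bound $L(\frac12+it,\chi)\ll(qt)^{1/6+\eps}$ for every primitive $\chi$ modulo $q$.

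One would like Theorem \ref{thm:main} to hold all the way to this barrier, and we have not proved that. Our gain is also in the uniformity only. The constant $\kappa$ is small, and we do not improve the known exponent at $t=0$. For $|t|\le q^{1/100}$ we simply quote \eqref{eq:Wu}; the proof for larger $t$ does not use it.

We now describe the method. The problem is to evaluate
\[
\sum_{\substack{m\equiv n\ (\mathrm{mod}\ q)\\ mn\le (qt)^2}}\frac{d(m)d(n)}{\sqrt{mn}}\Big(\frac nm\Big)^{it}.
\]
The trivial bound exceeds the expected size by a factor $t$, so the oscillation of $(n/m)^{it}$ has to be used in full. Following \cite{Y}, we separate the terms according to the ratio $n/m\approx H^2$. For small $H$ we apply Motohashi's formula for the binary divisor sum \cite{M1}. The spectral parameters that occur have size up to $tH$, and we save a power when $tH$ is below $q^{1/2}$. To keep $\theta$ out of this condition we use H\"older's inequality and a mean value of Hecke eigenvalues, an idea of Blomer and Mili\'cevi\'c \cite{BM} that is also used in \cite{B1}.

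When $H$ exceeds $t$, the variable $m$ occupies only a small part of the residue classes modulo $q$. Voronoi summation in $n$ then produces a bilinear form in Kloosterman sums. If the dual variable is also shorter than $q$, we use a bound of Shkredov \cite{Sh}, which comes from expansion in $SL_2(\mathbb F_q)$. But the dual variable can be nearly as long as $qt$, and then no bound for general coefficients is good enough.

The treatment of this last case, in Section \ref{sec:long}, is the main new step. We use Cauchy's inequality to remove the coefficients of $m$, and apply Voronoi summation again, to a modulus $qh$ with $h$ small. The result is another binary divisor sum, in which the modulus $h$ enters arithmetically only through an additive character of the shift. The spectral estimate saves a power for this sum under the same condition $t\le q^{1/4-\eta}$. For $t>q^{1/4}$, the range $q^{1/2}/t<H<t$ escapes all of these arguments.

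\section{Notation and background}

\subsection{Conventions}
We may suppose that the prime $q$ is large. We write $e(x)=e^{2\pi ix}$ and $\sigma_a(n)=\sum_{d\mid n}d^a$. The letter $\eps$ stands for a small positive constant, not always the same one. A quantity is \emph{negligible} if it is $O_A(q^{-A})$ for every $A$. A \emph{weight} is a smooth function $w$, supported in a fixed compact subset of $(0,\infty)$, with $w^{(j)}\ll_j1$. Each of our estimates depends on finitely many of these derivative bounds.

Both $\M$ and $\M_0$ are even in $t$. From Section \ref{sec:vor} on, unless we say otherwise,
\begin{equation}\label{eq:range}
q^{1/100}\ll t\ll q^{1/2},\qquad Q=\frac{qt}{2\pi}.
\end{equation}

\subsection{The conjectured main term}\label{sec:conj}
Let $\chi$ be primitive, with $\chi(-1)=(-1)^{\mathfrak a}$ and $\mathfrak a\in\{0,1\}$. The functional equation gives
\begin{multline}\label{eq:FE}
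L(\half+it+\alpha,\chi)L(\half-it+\gamma,\overline\chi)\\
=X_{\mathfrak a}(\alpha,\gamma)L(\half+it-\gamma,\chi)L(\half-it-\alpha,\overline\chi),
\end{multline}
where
\[
X_{\mathfrak a}(\alpha,\gamma)=\Big(\frac q\pi\Big)^{-\alpha-\gamma}
\frac{\Gamma(\frac{1/2+\mathfrak a-\alpha-it}2)\,\Gamma(\frac{1/2+\mathfrak a-\gamma+it}2)}
{\Gamma(\frac{1/2+\mathfrak a+\alpha+it}2)\,\Gamma(\frac{1/2+\mathfrak a+\gamma-it}2)}.
\]
Put
\[
Z(\alpha,\beta,\gamma,\delta)=\frac{\zeta(1+\alpha+\gamma)\zeta(1+\alpha+\delta)\zeta(1+\beta+\gamma)\zeta(1+\beta+\delta)}{\zeta(2+\alpha+\beta+\gamma+\delta)},
\]
and for a function $X$ of two variables form
\begin{multline}\label{eq:six}
Z(\alpha,\beta,\gamma,\delta)+X(\alpha,\gamma)X(\beta,\delta)Z(-\gamma,-\delta,-\alpha,-\beta)\\
+X(\alpha,\gamma)Z(\beta,-\gamma,\delta,-\alpha)+X(\beta,\gamma)Z(\alpha,-\gamma,\delta,-\beta)\\
+X(\alpha,\delta)Z(\beta,-\delta,\gamma,-\alpha)+X(\beta,\delta)Z(\alpha,-\delta,\gamma,-\beta).
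\end{multline}
For $X=X_{\mathfrak a}$, and for $X(\alpha,\gamma)=Q^{-\alpha-\gamma}$, this is holomorphic at the origin \cite[\S2.5]{CFKRS}. We define $\M_0(q,t)$ to be its value there for $X=X_{\mathfrak a}$, averaged over $\mathfrak a=0,1$. We define $P(\log Q)$ to be its value there for $X=Q^{-\alpha-\gamma}$.

These values are means over the torus on which $|\alpha|,|\beta|,|\gamma|,|\delta|$ are $1,2,3,4$ times $1/\log q$. On this torus each $Z$ is $O((\log q)^4)$. Stirling's formula therefore gives \eqref{eq:M0}, as well as $\M_0(q,t)\ll(\log q)^4$ for $|t|\le q$. In \cite{W2} the Euler factors at $q$ are removed from $Z$, which alters $\M_0$ by $O(q^{-1+\eps})$.

\subsection{Voronoi summation}\label{sec:vor}

\begin{lemma}\label{lem:vor}
Let $1\le c\le q^2$, $(a,c)=1$ and $1\ll Y\le q^{10}$. Let $\lambda$ be real with $|\lambda|Y\le tq^{-\eps}$, and let $w$ be a weight. Put $Y^*=c^2t^2/Y$. Then, up to a negligible error,
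\begin{multline*}
\frac1{\sqrt Y}\sum_nd(n)n^{it}e^{i\lambda n}w\Big(\frac nY\Big)e\Big(\frac{an}c\Big)\\
=\frac1{\sqrt{Y^*}}\sum_nd(n)n^{-it}e^{i\psi(n)}w^*\Big(\frac n{Y^*}\Big)e\Big(-\frac{\overline an}c\Big).
\end{multline*}
Here $w^*$ is a weight, and $\psi$ is real with $y^j\psi^{(j)}(y)\ll_j|\lambda|Y$ for $j\ge1$ and $y\asymp Y^*$. Neither depends on $a$, and $\psi=0$ if $\lambda=0$. In particular, the left side is negligible if $Y^*\le q^{-\eps}$.
\end{lemma}

\begin{proof}
Let $g(y)=y^{it}e^{i\lambda y}w(y/Y)$, and let $\gamma_0$ be Euler's constant. By Voronoi's formula \cite[\S4.5]{IK}, the sum $\sum d(n)g(n)e(an/c)$ equals
\begin{multline*}
\frac1c\int\Big(\log\frac y{c^2}+2\gamma_0\Big)g(y)\,dy\\
+\frac1c\sum_nd(n)\int\Big[4e\Big(\frac{\overline an}c\Big)K_0\Big(\frac{4\pi\sqrt{ny}}c\Big)-2\pi e\Big(-\frac{\overline an}c\Big)Y_0\Big(\frac{4\pi\sqrt{ny}}c\Big)\Big]g(y)\,dy.
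\end{multline*}
Put $y=Ys^2$ and $b=2\pi t\sqrt{n/Y^*}$, so that the Bessel functions have argument $2bs$. The phase of $g$ is $2t\log s+\lambda Ys^2$ plus a constant, and its derivative is $\asymp t$. Repeated integration by parts shows that the first integral, the $K_0$ terms, and the $Y_0$ terms with $b\le1$ are negligible.

For $b>1$ write $Y_0(2bs)=b^{-1/2}\sum_\pm e^{\pm2ibs}J_\pm(bs)$, where $x^jJ_\pm^{(j)}(x)\ll_j1$ for $x\gg1$. The total phase has derivative $\gg t+b$ in absolute value, and the contribution is negligible, unless the sign is negative and $b\asymp t$. In that case the phase is
\[
\Phi(s)=2t\log s+\lambda Ys^2-2bs,\qquad -\Phi''(s)\asymp t,
\]
with stationary point $s_0=2t/(b+\sqrt{b^2-4\lambda Yt})$. By stationary phase with parameters \cite[Main Theorem]{KPY}, the $s$-integral is, up to a negligible error, $t^{-1/2}e^{i\Phi(s_0)}$ times a weight evaluated at $n/Y^*$. The resulting amplitude has size $Y^{-1/2}c^{-1}Yb^{-1/2}t^{-1/2}\asymp(Y^*)^{-1/2}$. Finally,
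\[
n\frac d{dn}\Phi(s_0)=-bs_0=-t-\lambda Ys_0^2,
\]
and $n^j\,d^js_0/dn^j\ll_j1$. This gives the stated properties of $\psi$.
\end{proof}

\subsection{Automorphic forms}
Let $u$ run over the following forms for $SL_2(\mathbb Z)$. We write $\lambda_u(n)$ for the normalized Hecke eigenvalues and $L(s,u)=\sum\lambda_u(n)n^{-s}$.
\begin{itemize}
\item Hecke--Maass cusp forms of eigenvalue $\frac14+r^2$, with $\nu_u=ir$. Here $r$ is real.
\item Holomorphic Hecke cusp forms of weight $k$, with $\nu_u=(k-1)/2$.
\item Eisenstein series, with $\nu_u=ir$, $r\in\mathbb R$, and $\lambda_u(n)=\sum_{ab=n}(a/b)^{ir}$.
\end{itemize}
Let $\mu$ be the measure that gives each cusp form the mass $1/L(1,\mathrm{sym}^2u)$, and that equals $(1+|r|^{-1})|\zeta(1+2ir)|^{-2}dr$ on the Eisenstein series.

For $\mathrm{Re}\,\nu\ge0$ and $x>0$ put
\[
\mathcal Q_\nu(x)=\frac{\Gamma(\frac12+\nu)^2}{2\Gamma(1+2\nu)}x^{-\frac12-\nu}\,{}_2F_1(\half+\nu,\half+\nu;1+2\nu;-1/x).
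\]
This is the Legendre function of the second kind of degree $\nu-\frac12$, evaluated at $1+2x$. For $f\ge1$ put
\begin{equation}\label{eq:sing}
\mathfrak S_f(m,n)=\Res_{z_1=0}\Res_{z_2=0}\ \zeta(1+z_1)^2\zeta(1+z_2)^2m^{z_1}n^{z_2}\frac{\sigma_{-1-2z_1-2z_2}(f)}{\zeta(2+2z_1+2z_2)}.
\end{equation}
This is a polynomial in $\log m$ and $\log n$ with coefficients $O(f^\eps)$. We use Motohashi's formula \cite[Theorem 3]{M1} in the following form.

\begin{theorem}[Motohashi]\label{thm:mot}
There are uniformly bounded numbers $c_u,c_u'$, depending only on $u$, such that for all integers $f\ge1$ and all $W\in C_c^\infty(0,\infty)$,
\begin{multline*}
\frac1f\sum_{m\ge1}d(m)d(m+f)W\Big(\frac mf\Big)=\int_0^\infty\mathfrak S_f(fx,f(1+x))W(x)\,dx\\
+f^{-1/2}\int\lambda_u(f)L(\half,u)^2\Theta_u(W)\,d\mu(u),
\end{multline*}
where
\[
\Theta_u(W)=\int_0^\infty\big(c_u\mathcal Q_{\nu_u}(x)+c_u'\mathcal Q_{\overline{\nu_u}}(x)\big)W(x)\,dx.
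\]
\end{theorem}

For $\nu_u=ir$, the coefficients in \cite{M1} are constant multiples of $1\pm i/\sinh\pi r$. We have absorbed their singularity at $r=0$ into $\mu$.

\begin{lemma}\label{lem:mean}
Let $T_1,K\ge1$ and let $b_k$ be complex numbers. With all integrals taken over $|\nu_u|\le T_1$,
\begin{align}
\int|L(\half,u)|^4d\mu&\ll T_1^{2+\eps},\label{eq:mv1}\\
\int|\lambda_u(q)|^4d\mu&\ll(T_1^2+q)^{1+\eps},\label{eq:mv2}\\
\int\Big|\sum_{k\le K}b_k\lambda_u(k)\Big|^4d\mu&\ll(T_1^2+K^2)^{1+\eps}\Big(\sum_{k\le K}|b_k|^2\Big)^2.\label{eq:mv3}
\end{align}
\end{lemma}

\begin{proof}
The spectral large sieve \cite[Theorem 2]{DI} gives
\[
\int\Big|\sum_{n\le N}a_n\lambda_u(n)\Big|^2d\mu\ll(T_1^2+N)^{1+\eps}\sum_{n\le N}|a_n|^2,
\]
the Eisenstein series with $|r|\le1$ being covered by Cauchy's inequality. The bound \eqref{eq:mv1} is the standard consequence of this and the approximate functional equation; see \cite[Theorem 3.4]{M2} for Maass forms.

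For \eqref{eq:mv3}, the Hecke relations give
\[
\Big(\sum_kb_k\lambda_u(k)\Big)^2=\sum_d\sum_n\lambda_u(n)\sum_{k_1k_2=n}b_{dk_1}b_{dk_2}.
\]
For each $d$ the coefficients have $\ell^2$ norm $\ll K^\eps\sum_{d\mid k}|b_k|^2$. Sum this over $d$ and apply the large sieve.

For Maass forms, \eqref{eq:mv2} follows from $\lambda_u(q)^2=\lambda_u(q^2)+1$ and the bound $\int|\lambda_u(n)|^2d\mu\ll T_1^2+n^{1/2+\eps}$ of \cite[Lemma 2.4]{M2}. For the other forms $|\lambda_u(q)|\le2$.
\end{proof}

\subsection{Bilinear forms with Kloosterman sums}
We quote the following result of Moshchevitin, Murphy and Shkredov (\cite[Lemma 4]{MMS2}, which is deduced from \cite[Proposition 7]{MMS1}). It rests on the work of Helfgott \cite{He} and of Bourgain and Gamburd \cite{BG}. There is an absolute constant $0<\kappa_0\le1$ such that, for $\mathcal A,\mathcal B\subseteq\mathbb F_q$ and integers $1\le R\le q^{1/20}$,
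\begin{multline}\label{eq:MMS}
\frac1R\sum_{r=1}^R\#\{(x,y)\in\mathcal A\times\mathcal B:(x+2r)(y+2r)=1\}\\
=\frac{|\mathcal A||\mathcal B|}q+O\big(R^{-\kappa_0}\sqrt{|\mathcal A||\mathcal B|}\big).
\end{multline}
The next lemma is a form of Shkredov's bound \cite{Sh}. We include the deduction in order to display the dependence on the lengths.

\begin{lemma}\label{lem:bil}
Let $2\le R\le q^{1/20}$ be an integer, and let $a_m,b_n$ be supported in $[1,q/R^2]$. Then
\[
\sum_{m,n}a_mb_nS(m,n;q)\ll R^{-\kappa_0}q(\log q)\|a\|_2\|b\|_2.
\]
\end{lemma}

\begin{proof}
The functions $f(x)=\sum a_me(mx/q)$ and $g(y)=\sum b_ne(ny/q)$ on $\mathbb F_q$ have mean zero, and $\|f\|_2\|g\|_2=q\|a\|_2\|b\|_2$. For $r\le R$, Parseval's identity gives $\|f(\cdot+2r)-f\|_2\ll\|f\|_2/R$, and likewise for $g$. Our sum is therefore
\[
\sum_{xy=1}f(x)g(y)=\frac1R\sum_{r=1}^R\sum_{(x+2r)(y+2r)=1}f(x)g(y)+O\Big(\frac{\|f\|_2\|g\|_2}R\Big).
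\]
A nonnegative function with values $f_1\ge\dots\ge f_q\ge f_{q+1}=0$ equals $\sum_j(f_j-f_{j+1})1_{\mathcal A_j}$ with $|\mathcal A_j|=j$, and
\[
\sum_j(f_j-f_{j+1})\sqrt j\le\sum_jf_j/\sqrt j\ll(\log q)^{1/2}\|f\|_2.
\]
Split each of $f$ and $g$ into four nonnegative functions, decompose these in this way, and apply \eqref{eq:MMS}. The main terms add up to $q^{-1}(\sum f)(\sum g)=0$.
\end{proof}

\section{The structure of the fourth moment}

\subsection{The approximate functional equation}
Let $G(s)=e^{s^2}(1-s^2+\frac12s^4)$, so that $G$ is even and $G(s)=1+O(s^6)$ near $0$. Put
\[
V(y)=\frac1{2\pi i}\int_{(1)}y^{-s}G(s)\frac{ds}s.
\]
Call a smooth function $F$ on $(0,\infty)^2$ \emph{admissible} if
\[
m^in^j\partial_m^i\partial_n^jF(m,n)\ll_{i,j,A}(1+mn/Q^2)^{-A}.
\]
An example is $F_0(m,n)=V(mn/Q^2)$. For admissible $F$ define
\[
\mathcal S(F)=\sum_{m\equiv n\ (\mathrm{mod}\ q)}\frac{d(m)d(n)}{\sqrt{mn}}\Big(\frac nm\Big)^{it}F(m,n).
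\]
There are $O(MN/q)$ pairs with $m\asymp M$, $n\asymp N$, $m\equiv n$ and $m\neq n$. Hence
\begin{equation}\label{eq:triv}
\sum_{m\equiv n\ (\mathrm{mod}\ q)}\frac{d(m)d(n)}{\sqrt{mn}}\Big(1+\frac{mn}{Q^2}\Big)^{-1}\ll q^\eps t.
\end{equation}

\begin{lemma}\label{lem:afe}
Under \eqref{eq:range}, $\M(q,t)=2\mathcal S(F_0)+O(q^\eps/t)$.
\end{lemma}

\begin{proof}
Let $\mathcal L(s,\chi)=L(\frac12+it+s,\chi)^2L(\frac12-it+s,\overline\chi)^2$. For primitive $\chi$, Cauchy's theorem and \eqref{eq:FE} give
\[
\mathcal L(0,\chi)=\frac1{2\pi i}\int_{(\eps)}\mathcal L(s,\chi)\big(Q^{2s}+Q^{-2s}X_{\mathfrak a}(s,s)^{-2}\big)G(s)\frac{ds}s.
\]
The range $|s|>t^{1/2}$ is negligible. For $z\ll t^{1/2}$, Stirling's formula gives
\[
\frac{\Gamma'}\Gamma\Big(z+\frac{it}2\Big)+\frac{\Gamma'}\Gamma\Big(z-\frac{it}2\Big)=2\log\frac t2+O\Big(\frac{1+|z|^2}{t^2}\Big).
\]
Integrating, we get $X_{\mathfrak a}(s,s)=Q^{-2s}(1+O((1+|s|)^3t^{-2}))$ for $|s|\le t^{1/2}$ and either parity.

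On the line of integration, $q^{-1}\sum_\chi^*|\mathcal L(s,\chi)|\ll q^\eps t$ for $|s|\le t^{1/2}$. This is the usual bound, found by approximating each $L$-function by two sums of length $(qt)^{1/2+\eps}$ and using orthogonality. It follows that
\[
\M(q,t)=\frac2{q-2}\sumstar_{\chi\bmod q}\frac1{2\pi i}\int_{(1)}\mathcal L(s,\chi)Q^{2s}G(s)\frac{ds}s+O(q^\eps/t).
\]

For the principal character this integral is $O(q^\eps t)$. To see this, move to $\mathrm{Re}\,s=\eps$ and use the convexity bound; the poles at $\frac12\pm it$ are negligible. We may thus sum over all $\chi$ at a cost $O(q^{\eps}t/q)$. Orthogonality then gives $2\frac{q-1}{q-2}$ times the part of $\mathcal S(F_0)$ with $q\nmid mn$. The terms with $q\mid m$ and $q\mid n$ contribute $O(q^\eps t/q)$, and by \eqref{eq:triv} the factor $\frac{q-1}{q-2}$ can be dropped at the same cost. Finally $t/q\ll1/t$.
\end{proof}

\subsection{Overview of the proof}
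The first proposition evaluates the terms with $m$ and $n$ fairly close. It is proved in Section \ref{sec:main}.

\begin{proposition}\label{prop:near}
Let $1\le H\le q^{1/2}/t$, and let $F$ be admissible and supported on $H^{-2}\ll n/m\ll H^2$. Then $\mathcal S(F)\ll q^\eps$. If moreover $F(y,y)=V(y^2/Q^2)$ for all $y>0$, then
\[
2\mathcal S(F)=P(\log Q)+O\big(q^{-1/4+\eps}(tH)^{1/2}+q^\eps/t\big).
\]
\end{proposition}

The second bounds the terms with $m$ and $n$ far apart. It is proved in Section \ref{sec:AP}.

\begin{proposition}\label{prop:far}
Let $t\le q^{1/4-\eta}$ and $H=tq^\eta$. Suppose that $M\gg1$, $N\gg H^2M$ and $MN\le q^\eps Q^2$. Let $w$ be a weight, let $|a_m|\le d(m)$, and put
\[
B=\frac1{\sqrt{MN}}\sum_{m\asymp M}a_m\sum_{n\equiv m\ (\mathrm{mod}\ q)}d(n)n^{it}w\Big(\frac nN\Big).
\]
Then $B\ll q^\eps(q^{-\eta/8}+q^{-\kappa_0\eta/5})$.
\end{proposition}

Both depend on the following estimate, which is proved in Section \ref{sec:binary}.

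\begin{proposition}\label{prop:bin}
Let $\xi>0$, and suppose that
\[
q^{-\eps}\ll T:=\frac t{\sqrt{\xi(1+\xi)}}\ll q^{1/2},\qquad 1\le K\le\frac q2,\qquad 0\le\Omega\le\frac{q^{-\eps}t}{1+\xi}.
\]
Let $U(x,k)$ and $\psi(x,k)$ be smooth for $x\asymp\xi$ and real $k\in[K,2K]$. Suppose that $U$ is supported on $x\asymp\xi$, that $\psi$ is real, and that
\[
x^ik^j\partial_x^i\partial_k^jU\ll_{i,j}1\quad(i,j\ge0),\qquad x^ik^j\partial_x^i\partial_k^j\psi\ll_{i,j}\Omega\quad(i+j\ge1).
\]
Put
\[
W_k(x)=\frac{(1+1/x)^{it}}{\sqrt{x(1+x)}}e^{i\psi(x,k)}U(x,k).
\]
Then for any $|b_k|\le1$,
\begin{multline*}
\sum_{K\le k<2K}\frac{b_k}{qk}\sum_md(m)d(m+qk)W_k\Big(\frac m{qk}\Big)\\
=\sum_{K\le k<2K}b_k\int_0^\infty\mathfrak S_{qk}(qkx,qk(1+x))W_k(x)\,dx\\
+O\big(q^{-1/4+\eps}(1+\Omega)^{1/2}(T+K)^{1/2}\big).
\end{multline*}
The main term is negligible if $1+\xi\le tq^{-\eps}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
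If $|t|\le q^{1/100}$, the error in \eqref{eq:Wu} with $\theta=7/64$ is $O(q^{-1/120})$. So let $q^{1/100}\le t\le q^{1/4-\eta}$, and put $H=tq^\eta$. Then $tH\le q^{1/2-\eta}$.

Fix a smooth function $\omega$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and set
\[
F(m,n)=F_0(m,n)\,\omega\Big(\frac n{mH^2}\Big)\omega\Big(\frac m{nH^2}\Big).
\]
By Proposition \ref{prop:near}, $2\mathcal S(F)=P(\log Q)+O(q^{-\eta/2+\eps}+q^\eps/t)$.

In $\mathcal S(F_0-F)$ it is enough, by conjugation, to treat $n\ge H^2m$. Apply smooth dyadic partitions of unity in $m$ and $n$, and discard the negligible ranges with $MN>q^\eps Q^2$. Separate the variables by Mellin inversion; the transforms decay faster than any power, so this costs a bounded factor. We are left with $O((\log q)^2)$ sums covered by Proposition \ref{prop:far}. Lemma \ref{lem:afe} and \eqref{eq:M0} now give the theorem with $\kappa=\min(\kappa_0/6,1/30)$.
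\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:avg}]
We may assume $t>0$. The range $|\tau|>q^\eps$ is negligible. For the other $\tau$, apply Lemma \ref{lem:afe} at height $t+\tau/\log q$. With $y=mn/Q^2$, the cutoff that occurs is
\[
V\Big(y\Big(1+\frac\tau{t\log q}\Big)^{-2}\Big)=V(y)-\frac{2\tau}{t\log q}yV'(y)+O\Big(\frac{q^\eps}{t^2(1+y)}\Big).
\]
By \eqref{eq:triv} the last term contributes $O(q^\eps/t)$. Extend the integral back to all $\tau$. Up to $O(q^\eps/t)$, we obtain $2\mathcal S(F_1)+t^{-1}\mathcal S(F_2)$, where
\[
F_1=V(y)\,\widehat\phi\Big(\frac{\log(n/m)}{\log q}\Big),\qquad
F_2=\frac{4i}{\log q}\,yV'(y)\,\widehat\phi\,'\Big(\frac{\log(n/m)}{\log q}\Big).
\]
Now use Proposition \ref{prop:near} with $H=q^{\eta/2}$, taking the asymptotic formula for $F_1$ and the upper bound for $F_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume $\eta<1/4$ and, by Theorem \ref{thm:main}, $t\ge q^{1/5}$. For $|t'|\le q$, a contour shift shows that $L(\frac12+it',\chi)$ differs negligibly from $\sum\chi(n)n^{-1/2-it'}\omega(n/q^3)$. The fourth power of this Dirichlet polynomial is supported on $n\le q^{13}$. Choose a Schwartz function $\phi_0$ with $\widehat\phi_0=1$ on $[-13,0]$. Then, up to a negligible error,
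\[
L(\half+it,\chi)^4=\int_{|\tau|\le q^{1/10}}L\Big(\half+it+\frac{i\tau}{\log q},\chi\Big)^4\phi_0(\tau)\,d\tau.
\]
Apply Theorem \ref{thm:avg} with $\eta/2$ in place of $\eta$, and with $\phi\ge0$ chosen to be positive on $[0,1]$. It shows that the integral of $\M(q,t+\tau/\log q)$ over any unit interval in $|\tau|\le2q^{1/10}$ is $O((\log q)^4)$. Take absolute values in the last display, average over $\chi$, and use the decay of $\phi_0$.
\end{proof}

\section{The divisor function in arithmetic progressions}\label{sec:AP}

In this section we prove Proposition \ref{prop:far}. Its hypotheses give
\begin{equation}\label{eq:Msmall}
M\ll\sqrt{MN}/H\ll q^{1-\eta+\eps}.
\end{equation}
We omit negligible errors from the formulas.

\subsection{First reductions}
Suppose that $N\le q^{1+\eta/2}t$. Since $n>m$ throughout the sum, trivial estimation gives
\[
B\ll q^{-1+\eps}\sqrt{MN}\ll q^{-1+\eps}N/H\le q^{-\eta/2+\eps}.
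\]
We may therefore assume that
\[
N^*:=q^2t^2/N\le q^{1-\eta/2}t.
\]

Detect the congruence by $q^{-1}\sum_{x\bmod q}e((m-n)x/q)$. The term $x=0$ is negligible, by Lemma \ref{lem:vor} with $c=1$. To the other terms apply Lemma \ref{lem:vor} with $c=q$ and $\lambda=0$. This gives
\begin{equation}\label{eq:BE}
B=\frac1{\sqrt M}\sum_{m\asymp M}a_mE(m),\qquad E(m)=\frac1q\sum_{x\in\mathbb F_q^\times}e\Big(\frac{mx}q\Big)D(\overline x),
\end{equation}
where
\[
D(y)=\frac1{\sqrt{N^*}}\sum_nd(n)n^{-it}w^*\Big(\frac n{N^*}\Big)e\Big(\frac{ny}q\Big).
\]

The sum over $x$ produces $S(m,n;q)$. If $N^*\le q^{1-\eta/2}$, then by \eqref{eq:Msmall} we can apply Lemma \ref{lem:bil} with $R=\lfloor q^{\eta/5}\rfloor$. We obtain $B\ll q^{-\kappa_0\eta/5+\eps}$.

\subsection{An estimate for $N^*$ large}\label{sec:long}
It remains to treat
\begin{equation}\label{eq:Nstar}
q^{1-\eta/2}<N^*\le q^{1-\eta/2}t.
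\end{equation}
Put $R=\lfloor q^{\eta/4}\rfloor$. By \eqref{eq:Msmall}, the nonnegative function
\[
\Big|\frac1R\sum_{r=1}^Re\Big(\frac{rm}q\Big)\Big|^2=\sum_{|h|<R}\frac{R-|h|}{R^2}e\Big(-\frac{hm}q\Big)
\]
is $\gg1$ for $m\asymp M$. Apply Cauchy's inequality to \eqref{eq:BE}, insert this function, and extend the sum to all $m$ modulo $q$. We get
\begin{equation}\label{eq:cauchy}
|B|^2\ll\frac{q^\eps}R\sum_{|h|<R}|C(h)|,\qquad
C(h)=\frac1q\sum_{\substack{x\in\mathbb F_q\\ x\neq0,h}}D(x^{-1})\overline{D((x-h)^{-1})}.
\end{equation}
Correlations under such fractional linear maps also underlie \cite{Sh,P,BP}, where the coefficients are arbitrary. Here we use the divisor function to bound each one separately.

\begin{lemma}\label{lem:C}
We have $C(0)\ll q^\eps$, and $C(h)\ll q^{-\eta/2+\eps}$ for $0<|h|<R$.
\end{lemma}

With \eqref{eq:cauchy}, this gives $B\ll q^{-\eta/8+\eps}$ and completes the proof of Proposition \ref{prop:far}.

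\begin{proof}[Proof of Lemma \ref{lem:C}]
By orthogonality,
\[
0\le C(0)\le\frac1q\sum_{y\in\mathbb F_q}|D(y)|^2=\mathcal S(F),\qquad
F(m,n)=\frac{\sqrt{mn}}{N^*}w^*\Big(\frac m{N^*}\Big)\overline{w^*\Big(\frac n{N^*}\Big)}.
\]
This $F$ is admissible because $N^*\ll Q$. So $C(0)\ll q^\eps$, by Proposition \ref{prop:near} with $H=1$.

Since $C(-h)=\overline{C(h)}$, we may now take $1\le h<R$. Put $c=qh$ and $\Omega=N^*/c$. By \eqref{eq:Nstar},
\begin{equation}\label{eq:Omega}
q^{-3\eta/4}\le\Omega\le q^{-\eta/2}t,\qquad h^2t^2/N^*\le q^{-1/2}.
\end{equation}

Substitute $z=1-hx^{-1}$. Then $z$ runs over $\mathbb F_q\setminus\{0,1\}$, and
\[
x^{-1}=(1-z)/h,\qquad(x-h)^{-1}=(z^{-1}-1)/h.
\]
We may include $z=1$, since $D(0)$ is negligible by \eqref{eq:Omega} and the conjugate of Lemma \ref{lem:vor} with modulus $1$. Lift $z$ to a class modulo $c$ with $z\equiv1\pmod h$, and let $\overline z$ be its inverse modulo $c$. Then $(1-z)/h$ and $(\overline z-1)/h$ are integers, well defined modulo $q$. Hence
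\[
C(h)=\frac1q\sum_{\substack{z\bmod c,\ q\nmid z\\ z\equiv1\ (\mathrm{mod}\ h)}}D_1(z)D_2(z),
\]
where
\begin{align*}
D_1(z)&=\frac1{\sqrt{N^*}}\sum_md(m)m^{-it}e\Big(\frac mc\Big)w^*\Big(\frac m{N^*}\Big)e\Big(-\frac{mz}c\Big),\\
D_2(z)&=\frac1{\sqrt{N^*}}\sum_nd(n)n^{it}e\Big(\frac nc\Big)\overline{w^*\Big(\frac n{N^*}\Big)}e\Big(-\frac{n\overline z}c\Big).
\end{align*}

Apply Lemma \ref{lem:vor} to $D_2$ with modulus $c$, $a=-\overline z$ and $\lambda=2\pi/c$. This is allowed by \eqref{eq:Omega}, and gives
\[
D_2(z)=\frac1{\sqrt{N_1}}\sum_nd(n)n^{-it}e^{i\psi_1(n)}w_1\Big(\frac n{N_1}\Big)e\Big(\frac{nz}c\Big),\qquad N_1=\frac{c^2t^2}{N^*}.
\]
Here $w_1$ is a weight, $y^j\psi_1^{(j)}(y)\ll_j\Omega$ for $j\ge1$, and neither depends on $z$.

The right side also makes sense for the one omitted class $z=qz_1$, where $(z_1,h)=1$. For that class $e(-mz/c)=e(-mz_1/h)$. So $D_1(z)$ is negligible, by \eqref{eq:Omega} and the conjugate of Lemma \ref{lem:vor} with modulus $h$. We may thus drop the condition $q\nmid z$, and use
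\[
\frac1q\sum_{\substack{z\bmod c\\ z\equiv1\ (\mathrm{mod}\ h)}}e\Big(\frac{(n-m)z}c\Big)=
\begin{cases}e(k/h)&\text{if }n=m+qk,\ k\in\mathbb Z,\\0&\text{if }n\not\equiv m\pmod q.\end{cases}
\]
We arrive at
\begin{multline}\label{eq:Cdiv}
C(h)=\frac1{\sqrt{N^*N_1}}\sum_ke\Big(\frac kh\Big)\sum_{n-m=qk}d(m)d(n)(mn)^{-it}\\
\times e\Big(\frac mc\Big)e^{i\psi_1(n)}w^*\Big(\frac m{N^*}\Big)w_1\Big(\frac n{N_1}\Big).
\end{multline}

Put $\xi=N^*/N_1=(\Omega/t)^2\le q^{-\eta}$. In \eqref{eq:Cdiv} we have $k\asymp N_1/q$, and $x:=m/(qk)$ satisfies $x\asymp\xi$. Also
\[
(mn)^{-it}=(qk)^{-2it}(1+1/x)^{it}(1+x)^{-2it}.
\]
So \eqref{eq:Cdiv} consists of $O(1)$ sums as in Proposition \ref{prop:bin}. Writing $m=qkx$ and $n=qk(1+x)$, the data are
\begin{gather*}
b_k=e\Big(\frac kh\Big)(qk)^{-2it},\qquad U(x,k)=\Big(\frac{mn}{N^*N_1}\Big)^{1/2}w^*\Big(\frac m{N^*}\Big)w_1\Big(\frac n{N_1}\Big),\\
\psi(x,k)=\frac{2\pi m}c+\psi_1(n)-2t\log(1+x).
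\end{gather*}
The required bounds for $\psi$ hold because $m/c\asymp\Omega$ and $t\xi\le\Omega$. The remaining parameters are
\[
T\asymp t^2/\Omega,\qquad K\asymp N_1/q=ht^2/\Omega.
\]
By \eqref{eq:Omega} and $t\le q^{1/4-\eta}$, both are $\gg t$ and $\ll q^{1/2}$. The main term is negligible since $\xi\le1$. Therefore
\[
C(h)\ll q^{-1/4+\eps}\,t\,h^{1/2}(1+\Omega^{-1})^{1/2}\ll q^{-\eta+\eta/8+3\eta/8+\eps}=q^{-\eta/2+\eps}.\qedhere
\]
\end{proof}

\section{A binary divisor sum}\label{sec:binary}

In this section we prove Proposition \ref{prop:bin}. Apply Theorem \ref{thm:mot} with $f=qk$. The main term is the one stated. Its phase has derivative $-t/(1+x)+O(\Omega)$ with respect to $\log x$, and the higher derivatives are $O(t/(1+\xi))$. Integration by parts shows that it is negligible when $1+\xi\le tq^{-\eps}$.

Since $k<q$, we have $\lambda_u(qk)=\lambda_u(q)\lambda_u(k)$. The remainder is therefore
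\begin{equation}\label{eq:spec}
q^{-1/2}\int\lambda_u(q)L(\half,u)^2\sum_{K\le k<2K}\frac{b_k\lambda_u(k)}{\sqrt k}\Theta_u(W_k)\,d\mu(u).
\end{equation}

\subsection{Integral transforms}

\begin{lemma}\label{lem:theta}
For real $k\in[K,2K]$,
\begin{equation}\label{eq:theta1}
|\Theta_u(W_k)|+\frac K{1+\Omega}\Big|\frac\partial{\partial k}\Theta_u(W_k)\Big|\ll\frac1{\sqrt{T(1+|\nu_u|)}}.
\end{equation}
If $|\nu_u|\ge1$, then also $\Theta_u(W_k)\ll_j((1+T)/|\nu_u|)^{2j}$ for every $j\ge0$.
\end{lemma}

\begin{proof}
Let $\nu$ be $\nu_u$ or $\overline{\nu_u}$. Put $x=\sinh^2(\rho/2)$ and $\ell=\sqrt{\xi/(1+\xi)}$. Then $dx/\sqrt{x(1+x)}=d\rho$. On the support, $\rho$ lies in an interval of length $O(\ell)$, and
\[
\sinh\rho\asymp t/T,\qquad\tanh\rho\asymp\ell,\qquad T\ell=t/(1+\xi).
\]

The classical integral representation of the Legendre function reads
\[
\mathcal Q_\nu(x)=\int_\rho^\infty\frac{e^{-\nu r}\,dr}{\sqrt{2\cosh r-2\cosh\rho}}=e^{-\nu\rho}a_\nu(\rho),
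\]
where
\[
a_\nu(\rho)=\int_0^\infty e^{-\nu r}g(r,\rho)\,dr,\qquad g(r,\rho)=\big(4\sinh\tfrac r2\,\sinh(\rho+\tfrac r2)\big)^{-1/2}.
\]
Both $g$ and $-\partial_\rho g=\frac12\coth(\rho+\frac r2)g$ are positive and decreasing in $r$, and $g\le(\sinh\frac r2\,\sinh\rho)^{-1/2}$. If $|\nu|\le1$, estimate trivially. If $|\nu|>1$, estimate trivially for $r\le1/|\nu|$ and integrate by parts once in the remaining range. In both cases
\begin{equation}\label{eq:amp}
|a_\nu(\rho)|+\ell|a_\nu'(\rho)|\ll\big((1+|\nu|)\sinh\rho\big)^{-1/2}.
\end{equation}

Now
\[
\int\mathcal Q_\nu(x)W_k(x)\,dx=\int e^{i\Psi(\rho)-\nu\rho}a_\nu(\rho)U\,d\rho,\qquad\Psi=2t\log\coth\frac\rho2+\psi.
\]
Since $\Omega\le q^{-\eps}T\ell$,
\[
\Psi''(\rho)=\frac{2t\coth\rho}{\sinh\rho}+O\Big(\frac\Omega{\ell^2}\Big)\asymp\frac T\ell.
\]
If $\nu$ is imaginary, the factor $e^{-\nu\rho}$ does not change the second derivative of the phase. If $\nu$ is positive, this factor is monotone and bounded by $1$. So van der Corput's second derivative test and \eqref{eq:amp} bound the integral by
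\[
\ll(\ell/T)^{1/2}\big((1+|\nu|)\sinh\rho\big)^{-1/2}\ll\big(T(1+|\nu|)\big)^{-1/2}.
\]
Applying $k\partial_k$ replaces $U$ by $k\partial_kU+iUk\partial_k\psi$. This is $1+\Omega$ times a function with the same properties as $U$, and \eqref{eq:theta1} follows.

For the last assertion let $\mathcal D=\frac d{dx}x(1+x)\frac d{dx}$. Legendre's equation says that $\mathcal D\mathcal Q_\nu=(\nu^2-\frac14)\mathcal Q_\nu$. Moreover
\[
\mathcal D^jW_k\ll_j(T+\ell^{-1})^{2j}(\xi(1+\xi))^{-1/2},\qquad \ell^{-1}\ll1+T.
\]
Integrate by parts $2j$ times and use \eqref{eq:amp}.
\end{proof}

\subsection{The spectral sum}
By Lemmas \ref{lem:theta} and \ref{lem:mean}, the part of \eqref{eq:spec} with $|\nu_u|>q^\eps(1+T)$ is negligible. Split the rest into dyadic ranges $1+|\nu_u|\asymp T_1$, where $T_1\ll q^\eps T$.

Divide $[K,2K)$ into $J=\lceil1+\Omega\rceil$ intervals $I$ of equal length. By \eqref{eq:theta1}, on each $I$ we have
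\[
\Theta_u(W_k)\ll(TT_1)^{-1/2},\qquad\frac\partial{\partial k}\Theta_u(W_k)\ll|I|^{-1}(TT_1)^{-1/2},
\]
uniformly in $u$. By partial summation, the contribution of $T_1$ and $I$ to \eqref{eq:spec} is
\[
\ll(qTT_1)^{-1/2}\max_{y\in I}\int_{|\nu_u|\ll T_1}|\lambda_u(q)|\,|L(\half,u)|^2\Big|\sum_{k\in I,\ k\ge y}\frac{b_k\lambda_u(k)}{\sqrt k}\Big|\,d\mu(u).
\]
Apply H\"older's inequality with exponents $4,2,4$, and then Lemma \ref{lem:mean}. This is
\[
\ll q^\eps(qTT_1)^{-1/2}(T_1^2+q)^{1/4}\,T_1\,(T_1^2+K^2)^{1/4}\Big(\sum_{k\in I}\frac1k\Big)^{1/2}.
\]
By Cauchy's inequality, the sum of the last factor over all $I$ is $O(J^{1/2})$. Since $T_1\ll q^\eps T\ll q^{1/2+\eps}$, the total is
\[
\ll q^{-1/4+\eps}(1+\Omega)^{1/2}(T+K)^{1/2}.
\]
This proves Proposition \ref{prop:bin}.

\section{The main terms}\label{sec:main}

In this section we prove Proposition \ref{prop:near}. The calculation of the main terms parallels the one for the zeta function; compare \cite{HB1,C,HY}.

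\subsection{The diagonal terms}
The terms $m=n$ contribute $O(q^\eps)$ for any admissible $F$. If $F(y,y)=V(y^2/Q^2)$, they contribute
\begin{equation}\label{eq:diag}
\frac1{2\pi i}\int_{(1)}\frac{\zeta(1+2s)^4}{\zeta(2+4s)}Q^{2s}G(s)\frac{ds}s
=\Res_{s=0}\frac{\zeta(1+s)^4Q^s}{s\,\zeta(2+2s)}+O(Q^{-1/2+\eps}).
\end{equation}
Here we moved to $\mathrm{Re}\,s=-\frac14+\eps$ and used $G(s)=1+O(s^6)$.

\subsection{The off-diagonal terms}
The sum over $m>n$ is the complex conjugate of the sum over $m<n$ formed with $\overline{F(n,m)}$. So it suffices to treat $n=m+qk$ with $k\ge1$.

Put $x=m/(qk)$, and localize smoothly to $x\asymp\xi$ and sharply to $K\le k<2K$. The support of $F$ gives $\xi\gg H^{-2}$, so that $T\ll tH$. By the decay of $F$ we may assume that $qK\sqrt{\xi(1+\xi)}\le q^\eps Q$, which says that $K\ll q^\eps T$. In particular $T\gg q^{-\eps}$. Apply Proposition \ref{prop:bin} with $b_k=1$ and $\psi=\Omega=0$. The error terms total $O(q^{-1/4+\eps}(tH)^{1/2})$, and the main terms are the dyadic pieces of
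\[
\sum_{k\ge1}\int_0^\infty\mathfrak S_{qk}(qkx,qk(1+x))\frac{(1+1/x)^{it}}{\sqrt{x(1+x)}}F(qkx,qk(1+x))\,dx.
\]
The pieces with $1+\xi\le tq^{-\eps}$ are negligible. In the others, $tq^{-\eps}\ll x\ll tq^\eps$ and $k\ll q^\eps$, so they contribute $O(q^\eps)$. This proves that $\mathcal S(F)\ll q^\eps$.

Now suppose that $F(y,y)=V(y^2/Q^2)$. In the surviving pieces replace $(1+1/x)^{it}$ by $e^{it/x}$, replace $1+x$ by $x$ everywhere else, and replace $\mathfrak S_{qk}$ by $\mathfrak S_k$. The first two changes cost $O(q^\eps/t)$. The third costs $O(q^{-1+\eps})$, because $\sigma_a(qk)=(1+q^a)\sigma_a(k)$.

After these changes, the piece with given $k$ and $\xi$ is
\[
\ll_A(qk)^\eps(1+|\log\xi|)^2(1+k\xi/t)^{-A}(1+t/\xi)^{-A},
\]
by the decay of $V$ and integration by parts. So we may restore all $k\ge1$ and all dyadic $\xi$ with a negligible error. Substitute $t/x=2\pi ky$ and add the complex conjugate. The off-diagonal main term becomes
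\[
\mathcal O=\sum_{k\ge1}\int_0^\infty2\cos(2\pi ky)\,V(y^{-2})\,\mathfrak S_k\Big(\frac Qy,\frac Qy\Big)\frac{dy}y,
\]
where the integrals are improper at infinity.

\subsection{Combining the main terms}
Write the residues in \eqref{eq:sing} as integrals over small circles, and put $v=z_1+z_2$. Insert the definition of $V$, taken on the line $\mathrm{Re}\,s=\frac14$. With $a=2s-v$ we have $0<\mathrm{Re}\,a<1$, and
\[
\int_0^\infty2\cos(2\pi ky)y^{a-1}dy=2(2\pi k)^{-a}\Gamma(a)\cos\frac{\pi a}2.
\]
The partial integrals grow at most polynomially in $|s|$, which justifies the interchange. Move to $\mathrm{Re}\,s=1$, crossing no poles, and sum over $k$ by means of
\[
\sum_k\sigma_{-1-2v}(k)k^{-a}=\zeta(a)\zeta(1+a+2v).
\]
The functional equation of $\zeta(a)$ then gives
\[
\mathcal O=\Res_{z_1=0}\Res_{z_2=0}\frac{\zeta(1+z_1)^2\zeta(1+z_2)^2Q^v}{\zeta(2+2v)}I(v),
\]
where
\[
I(v)=\frac1{2\pi i}\int_{(1)}\zeta(1+v-2s)\zeta(1+v+2s)G(s)\frac{ds}s.
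\]
As in \cite{Y}, a symmetry evaluates this integral. The integrand is odd, so $2I(v)$ is the sum of its residues at $s=0$ and $s=\pm v/2$:
\[
2I(v)=\zeta(1+v)^2-\frac2v\zeta(1+2v)G(v/2).
\]
This is holomorphic at $v=0$. Only its Taylor coefficients up to $v^2$ affect $\mathcal O$, so we may replace $G(v/2)$ by $1$. Together with \eqref{eq:diag}, we find that the main term of $2\mathcal S(F)$ is
\begin{multline}\label{eq:P}
2\Res_{s=0}\frac{\zeta(1+s)^4Q^s}{s\,\zeta(2+2s)}\\
+\Res_{z_1=0}\Res_{z_2=0}\frac{\zeta(1+z_1)^2\zeta(1+z_2)^2Q^v}{\zeta(2+2v)}\Big(\zeta(1+v)^2-\frac{2\zeta(1+2v)}v\Big).
\end{multline}

It remains to identify \eqref{eq:P} with $P(\log Q)$. Regard the residues as integrals over small fixed circles. For generic small $\alpha$ and $\gamma$, make the replacements
\begin{gather*}
\zeta(1+s)^4\to\prod_{\pm,\pm}\zeta(1+s\pm\alpha\pm\gamma),\\
\zeta(1+z_1)^2\to\prod_\pm\zeta(1+z_1\pm\alpha),\qquad\zeta(1+z_2)^2\to\prod_\pm\zeta(1+z_2\pm\gamma).
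\end{gather*}
The new expression tends to \eqref{eq:P} as $\alpha,\gamma\to0$, and all the poles are now simple. The four residues at $s=\pm\alpha\pm\gamma$ cancel the four terms that come from $-2\zeta(1+2v)/v$. What is left is
\[
\frac2{\zeta(2)}\prod_{\pm,\pm}\zeta(1\pm\alpha\pm\gamma)
+\sum_{\substack{z_1=\pm\alpha\\ z_2=\pm\gamma}}\frac{\zeta(1+2z_1)\zeta(1+2z_2)\zeta(1+z_1+z_2)^2}{\zeta(2+2z_1+2z_2)}Q^{z_1+z_2}.
\]
This is \eqref{eq:six} with $X(\alpha,\gamma)=Q^{-\alpha-\gamma}$, $\beta=-\alpha$ and $\delta=-\gamma$. Its limit is $P(\log Q)$, and Proposition \ref{prop:near} follows.

\end{document}
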